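\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{The Action Triangle of Separable Systems on $S^3$\\
from Averages over Great Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Nguyen, Dawson and Dullin that
every integrable system on $S^2\times S^2$ obtained by orthogonal separation of
the geodesic flow on $S^3$ has an action map whose image is an equilateral
triangle. At unit speed, each action is the average along a great circle of the
squared velocity component in one coordinate direction. The actions therefore
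add up to one by Pythagoras' theorem. An explicit triangle of great circles
shows that all values occur. A single formula, continuous on the closed Stasheff
pentagon, covers the ellipsoidal system and all its degenerations.
\end{abstract}

\section{Introduction}

The momentum map of a compact toric system has a convex polytope as its image
\cite{Atiyah,GS82}. It is natural to look for such polytopes in integrable
systems that have no torus action. Nguyen, Dawson and Dullin \cite{NDD} found a
family of examples by separating the geodesic flow on $S^3$ and then reducing by
that flow. The separable coordinates were classified by Kalnins and Miller
\cite{KM}, and they are parametrised by a pentagon, the Stasheff polytope of
Sch\"obel and Veselov \cite{SV}. The main global result of \cite{NDD} is that
the three actions of every system in this family fill the triangle
\[
\mathcal T=\{\bm w\in\mathbb R^3:\ w_1,w_2,w_3\ge0,\ w_1+w_2+w_3=1\}.
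\]
This is Theorem~2 of that paper, extended to the degenerate systems in its
Section~6. The quantum version of the family is studied in \cite{DD}.

The only earlier proof we know is that of \cite{NDD}. It finds the sum of the
actions by deforming cycles on a hyperelliptic curve and taking a residue. It
reads off the sides of $\mathcal T$ from the bifurcation diagram, which is
computed with compatible Poisson structures, and appeals to continuity for the
interior. The degenerate systems are treated individually. Closely related is
the work of Mart\'inez-Finkelshtein and Saff \cite{MFS} on Heine--Stieltjes
polynomials, where the same integrals, with prescribed values in a simplex, are
studied by potential theory.

We keep the order ``sum, sides, interior'' of \cite{NDD}, but need neither
complex analysis nor any knowledge of critical points. The sum comes from the
fact that a quadratic cone meets a great circle in four points. The sides come
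from an explicit family of circles, and the degenerate systems from one
application of dominated convergence. The tools are classical. Orthogonality of
confocal quadrics goes back to Jacobi and Chasles, and the determinant
\eqref{eq:lagrange} is the one used by Moser \cite{Moser}. Rescaling a
collapsing coordinate interval is the limiting procedure of \cite{KM,NDD}. The
topological step is a standard form of Brouwer's theorem, compare \cite{KKM}.

Section~\ref{sec:setup} defines the actions for the whole family, and
Section~\ref{sec:action} proves the theorem. Section~\ref{sec:degen} checks that
the definition returns the degenerate systems of \cite{NDD}. The Appendix, which
the proof does not use, derives the other two theorems of \cite{NDD}, on
integrability and on symmetries, from the same formulae.

\section{Separation of Variables and Reduction}\label{sec:setup}

\subsection{Ellipsoidal Coordinates}

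Write $T^*S^3=\{(\bm x,\bm y):|\bm x|=1,\ \bm x\cdot\bm y=0\}$ and
$H=\frac12|\bm y|^2$. We work at energy $2h=1$. The actions are homogeneous of
degree one in $\bm y$, so another energy only rescales them by $\sqrt{2h}$. The
orbits are the great circles
\[
\bm x(t)=\bm x\cos t+\bm y\sin t,\qquad \bm y(t)=\dot{\bm x}(t),
\qquad t\in\mathbb R/2\pi\mathbb Z .
\]
An orbit is determined by $\bm L=\bm x\wedge\bm y$, whose components are
$\ell_{jk}=x_jy_k-x_ky_j$. The reduced space is therefore
\[
M=\Big\{\bm L:\ \sum_{j<k}\ell_{jk}^2=1,\quad
\ell_{12}\ell_{34}-\ell_{13}\ell_{24}+\ell_{14}\ell_{23}=0\Big\}.
\]
The two equations say that
$(\ell_{12}\pm\ell_{34},\ell_{13}\mp\ell_{24},\ell_{14}\pm\ell_{23})$ are unit
vectors, so $M\cong S^2\times S^2$.

Fix $e_1<e_2<e_3<e_4$ and let $A(s)=\prod_j(s-e_j)$. The integrals
$\eta_1,\eta_2$ of the ellipsoidal system are defined by
\begin{equation}\label{eq:D}
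D(s):=\sum_{j<k}\frac{\ell_{jk}^2}{(s-e_j)(s-e_k)}=\frac{R(s)}{A(s)},
\qquad R(s)=s^2-\eta_1s+\eta_2 ,
\end{equation}
and its separated momentum is given by $4p^2=-D(s)$. The action $J_i$ is
$\frac2\pi\int p\,ds$, taken over the part of $[e_i,e_{i+1}]$ where $p$ is real.
With the notation $D^-=\max(-D,0)$,
\begin{equation}\label{eq:J}
J_i=\frac1\pi\int_{e_i}^{e_{i+1}}\sqrt{D^-(s)}\,ds,\qquad i=1,2,3.
\end{equation}
In \cite{NDD} the ranges of integration are written in terms of the roots of
$R$. We recover that form in \eqref{eq:ranges}.

\subsection{The Whole Family}

To let the $e_j$ collide, substitute $s=e_i+u(e_{i+1}-e_i)$ in $J_i$. This gives
\begin{equation}\label{eq:Jc}
J_i=\frac1\pi\int_0^1\sqrt{D_i^-(u)}\,du,\qquad
D_i(u)=\sum_{j<k}\frac{\ell_{jk}^2}{(u-c_{ij})(u-c_{ik})},\qquad
c_{ij}=\frac{e_j-e_i}{e_{i+1}-e_i}.
\end{equation}
Let $K$ be the closure of the set of these arrays $c=(c_{ij})$ in
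$[-\infty,\infty]^{12}$. On $K$ we have $c_{ij}\le0$ for $j\le i$ and
$c_{ij}\ge1$ for $j>i$. With the convention $1/\infty=0$, formula \eqref{eq:Jc}
defines the action map $\bm J(c,\bm L)=(J_1,J_2,J_3)$ for every $c\in K$. We
will see in Section~\ref{sec:degen} that $K$ is the Stasheff pentagon and that
its boundary carries exactly the degenerate systems.

\begin{lem}\label{lem:cont}
The map $\bm J$ is continuous on $K\times M$.
\end{lem}
\begin{proof}
For fixed $u\in(0,1)$, $D_i(u)$ is continuous in $(c,\bm L)$. A term of $D_i$
can be negative only if $j\le i<k$, and then it is at least
$-\ell_{jk}^2/(u(1-u))$. Hence $\sqrt{D_i^-(u)}\le1/\sqrt{u(1-u)}$, and
dominated convergence applies.
\end{proof}

\section{The Action Map}\label{sec:action}

\subsection{Actions as Time Averages}

Let $e_1<e_2<e_3<e_4$ and put $Q_s(\bm v,\bm v')=\sum_jv_jv_j'/(s-e_j)$. If no
coordinate of $\bm x\in S^3$ vanishes, then $Q_s(\bm x,\bm x)$ decreases from
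$+\infty$ to $-\infty$ as $s$ crosses $(e_i,e_{i+1})$. Its simple zero there is
the ellipsoidal coordinate $s_i$, a smooth function of $\bm x$. Let $\bm n_i$ be
the vector with components $x_j/(s_i-e_j)$. Then
\[
\bm n_i\cdot\bm x=Q_{s_i}(\bm x,\bm x)=0,\qquad
(s_k-s_i)\,\bm n_i\cdot\bm n_k=Q_{s_i}(\bm x,\bm x)-Q_{s_k}(\bm x,\bm x)=0 ,
\]
so $\bm n_1,\bm n_2,\bm n_3$ form an orthogonal basis of $\bm x^\perp$.

Call a great circle \emph{generic} if it lies in no hyperplane $x_j=0$. Generic
circles are dense in $M$. Along such a circle, $s_i$ and $\bm n_i$ are defined
at all but finitely many times.

\begin{lem}\label{lem:avg}
Along a generic great circle,
\begin{equation}\label{eq:avg}
J_i=\frac1{2\pi}\int_0^{2\pi}\frac{(\bm n_i\cdot\bm y)^2}{|\bm n_i|^2}\,dt .
\end{equation}
\end{lem}
\begin{proof}
By Lagrange's identity, at every time $t$,
\begin{equation}\label{eq:lagrange}
D(s)=Q_s(\bm x,\bm x)\,Q_s(\bm y,\bm y)-Q_s(\bm x,\bm y)^2 .
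\end{equation}
Discard the finitely many times at which some $x_j$ vanishes. Setting $s=s_i$ in
\eqref{eq:lagrange}, and differentiating $Q_{s_i}(\bm x,\bm x)=0$ in $t$, we get
\begin{equation}\label{eq:two}
D(s_i)=-(\bm n_i\cdot\bm y)^2,\qquad
|\bm n_i|^2\,\dot s_i=2\,\bm n_i\cdot\bm y .
\end{equation}

By \eqref{eq:lagrange}, $D(s)$ is the determinant of $Q_s$ on the plane of the
circle. If $D(s)<0$, then $Q_s$ has two null lines in this plane, and they meet
the circle in four points. So $s_i(t)$ takes each value $s\in(e_i,e_{i+1})$ with
$D(s)<0$ exactly four times. The only exceptions are the finitely many $s$ for
which $Q_s(\bm x,\bm x)$ vanishes at a discarded time. By \eqref{eq:two},
$\dot s_i\ne0$ precisely when $D(s_i)<0$. Substituting $s=s_i(t)$ on each
interval where $\dot s_i\neq0$ and summing, we obtain
\[
4\pi J_i=4\int_{e_i}^{e_{i+1}}\sqrt{D^-(s)}\,ds
=\int_0^{2\pi}\sqrt{D^-(s_i)}\,|\dot s_i|\,dt
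=2\int_0^{2\pi}\frac{(\bm n_i\cdot\bm y)^2}{|\bm n_i|^2}\,dt .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sum}
$J_1+J_2+J_3=1$ on $K\times M$.
\end{cor}
\begin{proof}
The three integrands in \eqref{eq:avg} add up to $|\bm y|^2=1$. Generic circles
of ellipsoidal systems are dense in $K\times M$, so Lemma~\ref{lem:cont} gives
the rest.
\end{proof}

Equation \eqref{eq:two} also locates the roots $r_1,r_2$ of $R$. The signs of
$A$ at $s_1,s_2,s_3$ are $-,+,-$, so $R(s_2)\le0\le R(s_1),R(s_3)$. Thus the
roots are real and $s_1\le r_1\le s_2\le r_2\le s_3$. By continuity,
$r_1\in[e_1,e_3]$ and $r_2\in[e_2,e_4]$ on all of $M$. The three integrals
\eqref{eq:J} therefore extend over
\begin{equation}\label{eq:ranges}
[e_1,\min(r_1,e_2)],\qquad[\max(r_1,e_2),\min(r_2,e_3)],\qquad
[\max(r_2,e_3),e_4],
\end{equation}
which are the ranges used in \cite{NDD}.

\subsection{A Triangle of Great Circles}

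For $\lambda\in[0,1]$ and $\bm w\in\mathcal T$ consider the orthonormal pair
\[
\bm x=\big(0,\sqrt\lambda,\sqrt{1-\lambda},0\big),\qquad
\bm y=\big(\sqrt{w_1},-\sqrt{(1-\lambda)w_2},\sqrt{\lambda w_2},\sqrt{w_3}\big).
\]
The point $\bm L(\lambda,\bm w)=\bm x\wedge\bm y$ of $M$ has
\begin{equation}\label{eq:family}
(\ell_{12}^2,\ell_{13}^2,\ell_{14}^2,\ell_{23}^2,\ell_{24}^2,\ell_{34}^2)
=\big(\lambda w_1,\,(1-\lambda)w_1,\,0,\,w_2,\,\lambda w_3,\,(1-\lambda)w_3\big).
\end{equation}
With $\sigma=(1-\lambda)e_2+\lambda e_3$, formula \eqref{eq:D} becomes
\begin{equation}\label{eq:Rw}
R(s)=w_1(s-\sigma)(s-e_4)+w_2(s-e_1)(s-e_4)+w_3(s-e_1)(s-\sigma).
\end{equation}

\begin{lem}\label{lem:sides}
For each ellipsoidal system there is a continuous map $\Gamma:\mathcal T\to M$
such that $J_i(\Gamma(\bm w))=0$ whenever $w_i=0$.
\end{lem}
\begin{proof}
Put $\tau=w_1e_4+w_3e_1$, and choose $\lambda=\lambda(\bm w)$ so that $\sigma$
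is the point of $[e_2,e_3]$ nearest to $\tau$. Then
$\Gamma(\bm w)=\bm L(\lambda(\bm w),\bm w)$ is continuous.

If $w_1=0$, then $\ell_{12}=\ell_{13}=\ell_{14}=0$. All remaining terms of
\eqref{eq:D} are non-negative on $(e_1,e_2)$, so $J_1=0$. In the same way
$w_3=0$ gives $J_3=0$. If $w_2=0$, then \eqref{eq:Rw} reads
$R(s)=(s-\sigma)(s-\tau)$. This is non-negative on $(e_2,e_3)$ by the choice of
$\sigma$. Since $A>0$ there, $J_2=0$.
\end{proof}

\begin{thm}\label{thm:main}
For every $c\in K$, the action map $\bm J(c,\cdot):S^2\times S^2\to\mathbb R^3$
is continuous and its image is the equilateral triangle $\mathcal T$.
\end{thm}
\begin{proof}
The map is continuous by Lemma~\ref{lem:cont}, and it takes values in
$\mathcal T$ by Corollary~\ref{cor:sum}.

Let $c$ be ellipsoidal. By Lemma~\ref{lem:sides}, the map
$\varphi=\bm J\circ\Gamma:\mathcal T\to\mathcal T$ sends each side into itself.
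The straight-line homotopy from $\varphi|_{\partial\mathcal T}$ to the identity
therefore stays in $\partial\mathcal T$. Hence $\varphi|_{\partial\mathcal T}$
winds once around each interior point, and $\varphi$ must attain that point. The
image of $\varphi$ is compact, so it is all of $\mathcal T$.

Now let $c\in K$ and $\bm w\in\mathcal T$ be arbitrary. Choose ellipsoidal
$c_n\to c$ and $\bm L_n\in M$ with $\bm J(c_n,\bm L_n)=\bm w$. A subsequence of
$\bm L_n$ converges to some $\bm L\in M$, and $\bm J(c,\bm L)=\bm w$ by
Lemma~\ref{lem:cont}.
\end{proof}

In particular, the image of $(J_1,J_3)$ is the right isosceles triangle
$J_1,J_3\ge0$, $J_1+J_3\le1$.

\section{Degenerate Systems on $S^2\times S^2$}\label{sec:degen}

We now match the boundary of $K$ with the systems of \cite[Section~6]{NDD}. Let
$g_i=e_{i+1}-e_i$, $\alpha=g_1/g_2$ and $\beta=g_3/g_2$. The rows of $c$ are
\[
\Big(0,1,1+\frac1\alpha,1+\frac{1+\beta}\alpha\Big),\qquad
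(-\alpha,0,1,1+\beta),\qquad
\Big(-\frac{1+\alpha}\beta,-\frac1\beta,0,1\Big).
\]
They extend continuously to the square $(\alpha,\beta)\in[0,\infty]^2$, except
at the corner $(\infty,\infty)$, where they record the limit of $\beta/\alpha$.
So $K$ is a square with one corner replaced by an edge, that is, a pentagon. The
reflection $x_j\mapsto x_{5-j}$, $e_j\mapsto-e_{5-j}$ exchanges $\alpha$ with
$\beta$ and $J_1$ with $J_3$. Up to this reflection there are three edges and
three vertices.

In each case we list $4p_i^2$, which is $-D_i$ in the variable $u$, or $-D$ in
the variable $s$ where that is more convenient. The entries follow by inserting
the limiting parameters in \eqref{eq:Jc} or \eqref{eq:D} and using
$\sum\ell_{jk}^2=1$. Brackets enclose the $e_j$ that collide, and
$F=\ell_{12}^2+\ell_{13}^2+\ell_{14}^2$.

\begin{enumerate}
\item \emph{Prolate} $(1\,(2\,3)\,4)$, with $e\to(0,1,1,b)$. The integrals are
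$\ell_{23}^2$ and $G=b\ell_{12}^2+b\ell_{13}^2+\ell_{14}^2$, and
\[
4p_{1,3}^2=\frac{-s^2+(1+G+(b-1)\ell_{23}^2)s-G}{s(s-1)^2(s-b)},\qquad
4p_2^2=\frac{\ell_{23}^2}{u(1-u)} .
\]
\item \emph{Oblate} $(1\,2\,(3\,4))$, with $e\to(0,1,a,a)$. The integrals are
$\ell_{34}^2$ and $G=a\ell_{12}^2+\ell_{13}^2+\ell_{14}^2$, and
\[
4p_{1,2}^2=\frac{-s^2+(a+G-(a-1)\ell_{34}^2)s-aG}{s(s-1)(s-a)^2},\qquad
4p_3^2=\frac{\ell_{34}^2}{u(1-u)} .
\]
\item \emph{Lam\'e} $(1\,(2\,3\,4))$, with $e\to(-\infty,f_1,f_2,f_3)$. The
integrals are $F$ and $G=f_1\ell_{34}^2+f_2\ell_{24}^2+f_3\ell_{23}^2$, and
\[
4p_1^2=\frac{F-u}{u(1-u)^2},\qquad
4p_{2,3}^2=\frac{G-(1-F)s}{(s-f_1)(s-f_2)(s-f_3)} .
\]
\item \emph{Spherical} $(1\,(2\,(3\,4)))$, with $g_1\gg g_2\gg g_3$. The
integrals are $F$ and $\ell_{34}^2$, the momentum $p_1$ is as in the Lam\'e
case, and
\[
4p_2^2=\frac{(1-F)(1-u)-\ell_{34}^2}{u(1-u)^2},\qquad
4p_3^2=\frac{\ell_{34}^2}{u(1-u)} .
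\]
The vertex $(1\,((2\,3)\,4))$, with $g_1\gg g_3\gg g_2$, has the same formulae
after exchanging $x_2$ with $x_4$ and $p_2$ with $p_3$, and replacing $u$ by
$1-u$ in these two momenta.
\item \emph{Cylindrical} $((1\,2)(3\,4))$, with $g_2\gg g_1,g_3$. The integrals
are $\ell_{12}^2$ and $\ell_{34}^2$, and
\[
4p_1^2=\frac{\ell_{12}^2}{u(1-u)},\qquad
4p_2^2=\frac{u(1-u)-(1-u)\ell_{12}^2-u\ell_{34}^2}{u^2(1-u)^2},\qquad
4p_3^2=\frac{\ell_{34}^2}{u(1-u)} .
\]
\end{enumerate}

These are the separated momenta of \cite[Sections~6.1--6.5]{NDD} at $2h=1$. The
actions there are again $\frac2\pi\int p_i$ over the range where $p_i$ is real,
so they agree with \eqref{eq:Jc}. Thus Theorem~\ref{thm:main} covers the whole
family.

\section{Conclusion}

The triangle is the same for all systems in the family because the action $J_i$
is the mean share of the kinetic energy in the $i$th direction of an orthogonal
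frame. Changing the coordinates redistributes the energy among the three
directions, and Theorem~\ref{thm:main} says that every distribution is realised
by some great circle. The finer results of \cite{NDD}, on critical values inside
the triangle and on monodromy, are not needed for this and are not reproved
here.

\appendix
\section{Appendix: Integrability and Symmetries}

The following two propositions recover Theorems~1 and~3 of \cite{NDD}. The
commutation is that of the Manakov top \cite{Manakov}, and the square-root
construction is familiar from Gelfand--Cetlin systems \cite{GS83}.

\begin{prop}
For every $c\in K$, the two quadratic integrals Poisson commute on $M$ and are
independent almost everywhere.
\end{prop}
\begin{proof}
For $i<j<k$ the functions $\ell_{ij},\ell_{ik},\ell_{jk}$ satisfy the cyclic
$\mathfrak{so}(3)$ relations, and angular momenta with disjoint indices commute.
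Hence
\[
\Big\{\sum a_{jk}\ell_{jk}^2,\sum b_{jk}\ell_{jk}^2\Big\}
=4\sum_{i<j<k}\ell_{ij}\ell_{ik}\ell_{jk}
\det\begin{pmatrix}1&1&1\\a_{ij}&a_{ik}&a_{jk}\\b_{ij}&b_{ik}&b_{jk}\end{pmatrix}.
\]
For $\eta_1,\eta_2$ the last two rows are $(e_k,e_j,e_i)+e_m(1,1,1)$ and
$e_m(e_k,e_j,e_i)$, where $m$ is the fourth index. So every determinant
vanishes. Consequently all the quadratic forms $D_i(u)$ commute, and this
persists on the boundary of $K$. By the list in Section~\ref{sec:degen}, the
degenerate integrals are linear combinations of these forms and constants.

On the points $\bm L(\frac12,\bm w)$ the two integrals are affine in $\bm w$.
Their values at the three vertices of $\mathcal T$ are not collinear, by
\eqref{eq:Rw} in the ellipsoidal case and by inserting \eqref{eq:family} in the
listed integrals otherwise. So the momentum map has an image with non-empty
interior, and by Sard's theorem it has rank two somewhere. It is analytic and
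$M$ is connected, so it has rank two almost everywhere.
\end{proof}

\begin{prop}
Suppose a pair of brackets encloses a set $B$ of two or three indices. Then the
$SO(|B|)$-invariant function $C_B=\sum_{j<k,\ j,k\in B}\ell_{jk}^2$ is an
integral. If $|B|=2$, its signed square root generates a global $S^1$ action
preserving both integrals. If $|B|=3$, then $\sqrt{C_B}$ generates an $S^1$
action outside one fibre of the momentum map, and this fibre is a $2$-sphere.
\end{prop}
\begin{proof}
Up to reflection, $C_B$ is one of the listed integrals $\ell_{12}^2$,
$\ell_{23}^2$, $\ell_{34}^2$, or it is $1-F$. If $B=\{j,k\}$, the root
$\ell_{jk}$ generates the rotations of the $x_jx_k$-plane, and it commutes with
the integrals because its square does.

If $B=\{2,3,4\}$, view $\bm L$ as a skew matrix and let $\bm L_B$ be its
$B\times B$ block. The gradient of $\sqrt{C_B}$ is $\xi=\bm L_B/\sqrt{C_B}$, so
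its flow is conjugation by $\exp(\pm t\xi)$, which leaves $\xi$ fixed. This flow
is $2\pi$-periodic, because $\xi$ is a unit element of $\mathfrak{so}(3)$. It is
undefined only where $\bm L_B=0$. That set is the sphere
$\ell_{12}^2+\ell_{13}^2+\ell_{14}^2=1$, the fibre on which $F=1$ and the other
integral vanishes.
\end{proof}

\end{document}
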